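\documentclass[12pt]{article}

\usepackage[margin=2.5cm,top=2cm,bottom=3cm,centering]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{The law of recurrence times of density fluctuations in deterministic gases, and Zermelo's paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}
How long does one have to wait before a gas gathers again in a prescribed part of its container? Existing answers give averages, bounds, or laws obtained by replacing mechanics with a random process. Here the asymptotic distribution of this waiting time is derived from the equations of motion for two gases: the ideal gas in a three-dimensional box, and colliding hard rods at any density below close packing. The initial positions are arbitrary and the initial velocities are Maxwellian. Although neither gas is chaotic, the waiting time becomes exponentially distributed as the number $N$ of particles grows. Its scale is a binomial probability divided into the time step $\sqrt{2\pi mk_BT}/(S\Delta p)$, where $S$ is the area of the boundary of the subvolume and $\Delta p$ is the pressure difference across it. For slabs and for hard rods, the distribution is obtained in closed form, with an error smaller than any power of $1/N$.

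\newpage
\section{Introduction}
Open a flask of gas in an empty room. The gas spreads out, and mechanics guarantees that it will one day be back in the flask. Everyone agrees that this day is remote. It is harder to say how remote, whether the return comes on schedule or at random, and whether it depends on how the gas was first arranged. These are questions about the probability distribution of a waiting time, which a count of microstates does not provide. This article calculates that distribution for two mechanical gases, with no assumption of chaos.

\section{Macroscopic recurrence in reversible systems}
Zermelo \cite{Zermelo} used the recurrence theorem of Poincar\'e against the mechanical interpretation of the second law, and Boltzmann \cite{Boltzmann} replied that the times involved are unobservably long. Later work made this reply quantitative in three ways.

(\textbf{i}) \textit{Mean recurrence times} are known from Smoluchowski and Kac \cite{Kac}, and were calculated for quasi-periodic systems in \cite{Frisch,Hemmer}. They measure the average spacing of all the entries into a state. They do not determine the wait for the first one.

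(\textbf{ii}) \textit{Exponential laws} hold for random models such as the Ehrenfest urn \cite{Bellman}, and for small targets in chaotic systems \cite{Haydn}. They cannot be taken for granted in an ideal gas, which is integrable. Dettmann, Marklof and Str\"ombergsson \cite{DMS} proved that, for integrable flows with a fixed number of degrees of freedom, the hitting times of shrinking targets are \textit{not} Poissonian.

(\textbf{iii}) \textit{Rigorous bounds} for the deterministic ideal gas are the closest predecessors of the present study. Beck \cite{Beck10,Beck17} estimated the fraction of time spent in sets of configurations, and proved that a gas with arbitrary initial positions and Gaussian velocities becomes uniform and stays so for an exponentially long time. De Bi\`evre and Parris \cite{DBP} proved a similar statement, for a wide class of initial distributions, by concentration inequalities. These works do not give the distribution of the time at which uniformity is finally lost, or an asymptotic equivalent of its scale, and no such result seems to be available elsewhere. Recent derivations of kinetic equations for hard spheres \cite{DHM} concern much shorter times.

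\section{Traditional modeling}
Let $x$ be the number of particles in a subvolume $v$ of a box of volume $V$ containing $N$ particles. For an ideal gas at equilibrium, the probability that $x=n$ is
\begin{equation}\label{b}
b=\binom{N}{n}q^{n}(1-q)^{N-n},\qquad q=\frac vV .
\end{equation}
Michel \cite{Michel} proposed to correct Eq.(\ref{b}) for congestion and for a negative feedback of pressure. He converted probabilities into times with the step $h_P/4k_BT$, where $h_P$ is the Planck constant, and postulated an exponential law on the ground that collisions are chaotic.

The feedback cannot lie in the equilibrium probabilities of a dilute gas. For hard spheres of diameter $\sigma$, the Gibbs probability of $x=n$ is $b\,P(O\mid x=n)/P(O)$, where $O$ is the event that independent uniform spheres do not overlap, and volumes are those accessible to the centers. Placing the spheres one by one shows that both probabilities of $O$ lie between 1 and
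\[
\prod_{i=1}^{N-1}\Big(1-\frac{4\pi\sigma^3 i}{3\min(v,V-v)}\Big).
\]
Take 100 molecules with $\sigma=0.37$ nm at 300 K and one atmosphere, and $q=1/2$ or $3/4$ as in \cite{Michel}. Then Eq.(\ref{b}) is correct within a factor 3, whereas the proposed correction exceeds $10^{13}$. It will be shown that the intuition of a pressure feedback is nevertheless right, and that its place is in the time step.

\section{Random urns vs deterministic flight}
\subsection{The gas and its recurrence law}
Consider $N$ point particles of mass $m$, flying freely in a cube of side $L$ in dimension $d\le3$ and reflected by its walls. Their initial positions are arbitrary. Their initial velocities are independent and Maxwellian at temperature $T$, and this is the only source of randomness. The subvolume $v$ is a closed polyhedron (a finite union of convex polyhedra with nonempty interior) and is not enclosed by any wall. Let $S$ be the area of its interface with the rest of the box. A \textit{visit} is an instant at which $x(t)\ge n$. Define
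\begin{equation}\label{Theta}
\boxed{\ \Theta=\frac{\tau}{b},\qquad
\tau=\frac{\sqrt{2\pi mk_BT}}{S\,\Delta p},\qquad
\Delta p=k_BT\Big(\frac nv-\frac{N-n}{V-v}\Big).\ }
\end{equation}

\noindent\textbf{Theorem.} \textit{Fix the subvolume, $\epsilon>0$ and $0<\gamma<1$. There are a time $t_0$ and a constant $C$ with the following property. For all $N$, all $n$ with $q+\epsilon\le n/N\le1$, all initial positions, and every union $D\subset[t_0,\infty)$ of at most $N$ closed intervals of finite total length $|D|$,}
\begin{equation}\label{A}
\big|P(\text{no visit during }D)-\e^{-|D|/\Theta}\big|\le CN^{-\gamma}.
\end{equation}
\textit{If $v$ is a slab $0\le y\le\ell$, where $y$ is one coordinate and $q=\ell/L\ge\epsilon$, then}
\begin{equation}\label{B}
\Big|P(\text{no visit during }D)-\big[\e^{z^2}\erfc z\big]^N\Big|\le C\e^{-cN^{1/5}},
\qquad z=\frac{\sqrt\pi\,|D|}{2N\Theta},
\end{equation}
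\textit{where $C$ and $c>0$ depend only on $\epsilon$.}
\medskip

The time $t_0$ only allows for the initial expansion. One can take $t_0=2L\sqrt{m/k_BT}$ whenever $\epsilon\ge10^{-7}$. If $W$ is the time of the first visit after $t_0$, Eq.(\ref{A}) says that $W/\Theta$ converges in law to a standard exponential variable. Applied to several intervals, it also says that the occurrences of visits in disjoint periods are asymptotically independent.

The proof has three steps: (\textbf{i}) the probability of a visit in a short window (Section 5), (\textbf{ii}) the correlations between distant windows (Section 6), and (\textbf{iii}) their combination (Section 7), after which the result is transferred to hard rods.

\subsection{Unfolding the box}
Choose units in which $2L=1$ and $k_BT=m=1$. Reflecting the box in its walls turns the trajectories into straight lines $\theta_i(t)=\theta_i(0)+u_it$ on the torus $\mathbb R^d/\Z^d$, with standard Gaussian velocities $u_i$. The subvolume becomes a polyhedron $I$ of measure $q$, boundary area $S/V$ and indicator $\chi$. For a slab only one coordinate matters. This case is therefore treated as $d=1$, with $I=[-q/2,q/2]$.

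A uniformly placed particle of velocity $u$ enters $I$, and leaves it, at the rate
\[
f(u)=\frac12\int_{\partial I}|u\cdot\mathbf n|,
\qquad\text{with mean}\qquad \bar f=\av{f(u)}=\frac{S}{V\sqrt{2\pi}},
\]
where $\mathbf n$ is the unit normal. Call a point \textit{$\rho$-flat} if the part of $\partial I$ within distance $\rho$ of it is contained in one hyperplane. In that ball, $I$ is empty, full, or a half-ball. The other points are within $\rho$ of two non-coplanar faces, so they have measure $O(\rho^2)$. For $d=1$ and small $\rho$ there are none.

\subsection{Scales and weights}
From now on $N$ is large. The letters $c,C$ and the symbol $O$ denote constants depending only on $\epsilon$, $\gamma$ and $I$, and only on $\epsilon$ if $d=1$. Put $\alpha=1/5$ if $d=1$, and $\alpha=(1-\gamma)/9$ otherwise. The scales used are
\begin{equation}\label{scales}
K=\lceil N^{\alpha}\rceil,\qquad \delta=\frac{K^4}{N},\qquad h=4^{-K},\qquad H=h^{-4K},\qquad R=H^3 .
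\end{equation}
Thus $\ln H$ and $\ln R$ are $O(K^2)$, and $K^3=o(N)$. The final error will be $O(\zeta)$, where $\zeta$ stands for $\e^{-cK}$ if $d=1$ and for $K^9/N$ otherwise.

Let $a=n/N$. Following the exponential tilting of Cram\'er and Chernoff, introduce the function $w$ equal to $w_1=a/q$ on $I$ and to $w_0=(1-a)/(1-q)$ outside. It has mean 1. Put
\[
g=\sqrt w,\qquad \kappa=w_1-w_0,\qquad \omega=\sqrt{w_1}-\sqrt{w_0},\qquad \Lambda=w_1^nw_0^{N-n}\quad(0^0=1).
\]
Then $c\le\kappa\le1/q$, $\omega\ge c$, and Eq.(\ref{Theta}) reads $1/\Theta=\kappa bN\bar f$. Moreover,
\begin{equation}\label{tilt}
\prod_iw(\theta_i)\ge\Lambda\ \text{ whenever }x\ge n,
\qquad\qquad \Lambda^{-1}\le(N+1)b,
\end{equation}
the latter because $b\Lambda$ is the largest term of the binomial law $\Bin(N,a)$.

Hoeffding's inequality \cite{Hoeffding} states that a sum of $N$ independent indicators exceeds its mean by $\epsilon N$ or more with probability at most $\e^{-2\epsilon^2N}$. Hence $\e^{-CN}\le b\le\e^{-2\epsilon^2N}$. Finally,
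\begin{equation}\label{tail}
P\big(\Bin(N-j,q')\ge n-j\big)\le Cb\qquad(j=0,1,2;\ \ q\le q'\le q+1/N).
\end{equation}
Indeed, $q'^j$ times the left side is at most $(q'/q)^NP(\Bin(N,q)\ge n)$, and beyond $n$ the terms of $\Bin(N,q)$ decrease with ratio at most $w_0/w_1\le1-\epsilon$.

\section{The pressure feedback}
In this section the velocities have fixed values $\bar u_i$, and the positions are independent and uniform. This stationary law is written $P_0$. Put $f_i=f(\bar u_i)$ and $F=\sum_if_i$. The velocities are assumed \textit{regular}, meaning that
\[
\max_i|\bar u_i|\le\sqrt K\qquad\text{and}\qquad N\bar f/2\le F\le2N\bar f .
\]

\subsection{Probability of a visit in a short window}
Consider a window $[0,t]$ with $\delta\le t\le2\delta$, so that $Ft\ge cK^4$. Each particle travels at most $\rho=2\delta\sqrt K$. Define its \textit{simplified history} as follows. With probability $f_it$ it enters $I$ once, with probability $f_it$ it leaves once, in both cases at a uniform instant. With probability $q-f_it$ it stays inside, and otherwise it stays outside.

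For $d=1$ this is the true history. In general, true entries and exits each have intensity exactly $f_i$. Their number is bounded, and almost surely exceeds one only if the starting point is not $\rho$-flat. The laws of the two histories therefore differ by $O(\rho^2)$ in total variation.

Replace the true histories by simplified ones, one particle at a time. A replacement matters only if the count of the other particles reaches $n-1$. For this it must start at or above $n-1$, or be brought there by an entry. By Eq.(\ref{tail}) this has probability at most $Cb(1+Ft)$. The total change in the probability of a visit is thus $O(N\rho^2bFt)=O(\zeta bFt)$.

With simplified histories, condition on the $A$ particles which stay inside and on the $M$ particles which cross. In chronological order, the crossings are $M$ independent fair steps $\pm1$. If $Y$ of them are exits, $x$ goes from $A+Y$ to $A+M-Y$. Put $\nu=n-A$ and suppose $2\nu\ge M$. There are three disjoint ways to obtain a visit:
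\begin{itemize}
\item $Y\ge\nu$, so that the path starts at or above $n$.
\item $M-Y>\nu$, so that it ends above $n$.
\item $Y$ takes one of the $2\nu-M$ values with $M-\nu\le Y<\nu$, and the path reaches $n$. By the reflection principle \cite{Feller}, exactly $\binom M\nu$ paths do so for each of these values.
\end{itemize}
The conditional probability of a visit is therefore
\begin{equation}\label{refl}
P(Y\ge\nu)+P(Y>\nu)+(2\nu-M)P(Y=\nu).
\end{equation}
If $2\nu<M$, this expression is in error by $O(N)$ at most. That case means $x(0)+x(t)>2n$, which implies $\prod_ig(\theta_i(0))g(\theta_i(t))\ge\Lambda$. By Markov's inequality and Eq.(\ref{tilt}), its probability is at most
\[
\Lambda^{-1}\prod_i(1-\omega^2f_it)\le b\,\e^{-cK^4}.
\]
On $Y=\nu$, one has $x(0)=n$ and $2\nu-M=x(0)-x(t)$. Given $x(0)=n$, each particle is inside with probability $a$. The average of the last term of Eq.(\ref{refl}) is then
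\[
b\sum_if_it\Big(\frac aq-\frac{1-a}{1-q}\Big)=\kappa bFt .
\]
This is the excess of the outgoing flux over the incoming one, which is proportional to $\Delta p$. Altogether,
\begin{equation}\label{window}
P_0(\text{visit during }[0,t])=P_0(x\ge n)+P_0(x>n)+\kappa bFt\,(1+O(\zeta)).
\end{equation}

Visits come in bursts, and it is the bursts that must be counted, as in the clumping heuristic of Aldous \cite{Aldous}. Let $E_t$ be the event that there is a visit during $[t,t+\delta]$ and none during $[t-\delta,t]$. Subtracting Eq.(\ref{window}) for the length $\delta$ from the same equation for $2\delta$ gives
\begin{equation}\label{mu}
\mu:=P_0(E_t)=\kappa bF\delta\,(1+O(\zeta)),\qquad cbK^4\le\mu\le CbK^4 .
\end{equation}

\subsection{Insensitivity to small displacements}
Let $x^+$ count the particles within $3h$ of $I$, and $x^-$ those farther than $3h$ from its complement. Then, over any window of length $\delta$,
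\begin{equation}\label{robust}
P_0\big(\max x^-<n\le\max x^+\big)\le b\,\e^{-cK}.
\end{equation}
To see this, cut the window into $2^K$ equal cells and put now $\rho=2^{-K}=\sqrt h$. A particle moves less than $\rho/2$ during a cell. In some cell, $x^+$ reaches $n$ while $x^-<n$ at both ends. Call a particle \textit{marginal} if it starts this cell within $\rho$ of $\partial I$. Each of the others is counted by both $x^+$ and $x^-$ throughout the cell, or by neither. So at least one particle is marginal, and at least $n$ start within $\rho$ of $I$.

If two or more are marginal, Eq.(\ref{tail}) bounds the probability by $CN^2\rho^2b$. If only one is, then $n-1$ others are inside $I$. The marginal particle is counted by $x^+$ at some instant, but by $x^-$ at neither end. If its starting point is $\rho$-flat, its signed distance to the boundary is affine in time, so one end of its path lies within $3h$ of $\partial I$. This behavior of one particle has probability $O(h+\rho^2)$, and the second case contributes $CN\rho^2b$. Summing over the cells gives $CN^22^{-K}b$, which proves Eq.(\ref{robust}).

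\section{Loss of memory without chaos}
The true initial conditions are now restored. Windows are not independent, because the positions at the times $t_1+t_2$, $t_1$ and $t_2$, for instance, are linearly related. Such resonances have to be isolated. The same difficulty arises for random lattices of high dimension, where Rogers \cite{Rogers} and S\"odergren \cite{Sodergren} obtained Poisson laws by separating dependent from independent families of vectors.

\subsection{Resonances}
A set of $k\le K+1$ positive times $t_j$ is called \textit{nonresonant} if
\begin{equation}\label{nonres}
\Big|\sum_jm_jt_j\Big|>R\quad\text{for all integers }m_j,\text{ not all zero, with }|m_j|\le2H^2 .
\end{equation}
Subsets of nonresonant sets are nonresonant, and so is any single time $t>R$. If each time is moved by at most $\delta$, Eq.(\ref{nonres}) still holds with $R/2$ in place of $R$. A \textit{relation} between times $s_j$ is an integer vector $(m_j)$ with $|m_j|\le H$ and $|\sum_jm_js_j|\le H$.

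As in \cite{Beck17,DBP}, Gaussian velocities are handled by Fourier series. Let $u$ be Gaussian, with any mean and with variance $\eta^2\ge h^4$ in each coordinate. Take $k\le K+1$ times $s_j>R$, and functions $\varphi_j$ chosen among $w$, $g$ and the indicators of cubes. Then, for every starting point $\theta$,
\begin{equation}\label{fourier}
\Big|\Big\langle\prod_j\varphi_j(\theta+us_j)\Big\rangle-\prod_j\hat\varphi_j(0)\Big|
\le{\sum}^{*}\ \e^{-2\pi^2\eta^2|\sum_jr_js_j|^2}\prod_j|\hat\varphi_j(r_j)|+O(h^{3K+1}).
\end{equation}
The starred sum is over the nonzero families of frequencies $r_j\in\Z^d$ which form a relation in each of the $d$ coordinates.

For the proof, replace each $\varphi_j$ by its Fej\'er mean of degree $H$. This preserves its bounds and its mean, and does not increase the modulus of any Fourier coefficient. Since a translation by $y$ changes $\varphi_j$ by $O(|y|)$ in $L^1$, the replacement changes it by $O(H^{-1}\ln H)$ in $L^1$. Each point $\theta+us_j$ has density at most 2 on the torus, because $\eta s_j\ge1$. The average thus changes by at most $C^KKH^{-1}\ln H\le h^{3K+1}$. Now expand the product and average over $u$. The terms omitted from the starred sum total at most $C^K(2H+1)^{d(K+1)}\e^{-2\pi^2h^4H^2}$, which is smaller still.

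\subsection{Nonresonant windows are independent}
Write $u_i=\bar u_i+h^2\xi_i$, where the $\xi_i$ are standard Gaussian and the $\bar u_i$ are independent Gaussian vectors of variance $1-h^4$. By Gaussian tail estimates and Cram\'er's bound for $F$, the family $\bar u$ is regular except with probability $O(\e^{-cK})$. For regular $\bar u$ and a nonresonant set $\Sigma$ of $k\le K$ times,
\begin{equation}\label{indep}
P\Big(\bigcap_{t\in\Sigma}E_t\ \Big|\ \bar u\Big)=\mu^k\big(1+O(\e^{-cK})\big).
\end{equation}

To prove this, tile the torus by cubes of side $h$. There is no nonzero relation between the times of $\Sigma$. By Eq.(\ref{fourier}) with $\eta=h^2$, a particle occupies prescribed cubes at these times with probability $h^{dk}(1+O(h))$. Now move each of the $Nk$ positions to an independent uniform point of its cube. The joint density of the new points is $1+O(Nh)$.

From these points, for each $t\in\Sigma$, run auxiliary particles with velocities $\bar u_i$ over $[t-\delta,t+\delta]$. They stay within $3h$ of the true particles, unless some $|\xi_i|$ exceeds $1/h$. This exception has probability at most $CN\e^{-1/(4h^2)}$, negligible compared with $\mu^K\e^{-K}$. Apart from it, $E_t^-\subset E_t\subset E_t^+$. Here $E_t^{\pm}$ is the event that, for the auxiliary particles, $x^{\pm}$ reaches $n$ during $[t,t+\delta]$ and $x^{\mp}$ does not during $[t-\delta,t]$.

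If the joint density were exactly 1, the auxiliary systems attached to different times would be independent, with law $P_0$. By Eqs(\ref{mu}) and (\ref{robust}), $P_0(E_t^\pm)=\mu(1+O(\e^{-cK}))$. Eq.(\ref{indep}) follows.

\subsection{Resonant windows produce no echo}
Let $\Sigma\subset\delta\Z$ be nonresonant with $1\le k\le K$ elements. Let $t>R$ be \textit{any} other point of $\delta\Z$. Then, without conditioning on $\bar u$,
\begin{equation}\label{echo}
P\Big(E_t\cap\bigcap_{t'\in\Sigma}E_{t'}\Big)\le b^k\,\e^{-cK^4}.
\end{equation}

If $t$ is at distance $\delta$ from a point of $\Sigma$, the event is empty by definition. Otherwise $[t,t+\delta]$ is at distance at least $\delta$ from the windows $[t',t'+\delta]$. Put a mesh of step $\delta/H$ in these $k+1$ windows. All speeds are below $\sqrt H$, except with the negligible probability $CN\e^{-H/4}$. The event then provides mesh times, $s_0$ in the window of $t$ and $s_1,\dots,s_k$ in the others, at each of which $n$ particles or more are within $H^{-1/2}$ of $I$.

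Fix one of the $(H+1)^{k+1}$ choices of these times. Apply Eq.(\ref{tilt}) to the enlarged set, with the same values $w_0,w_1$, taking its square root at $s_0$ and $s_1$. Markov's inequality bounds the probability of this choice by
\begin{equation}\label{Gi}
\Lambda^{-k}\prod_i\big(G_i+O(h)\big),\qquad
G_i=\Big\langle g(\theta_i(s_0))\,g(\theta_i(s_1))\prod_{j=2}^kw(\theta_i(s_j))\Big\rangle .
\end{equation}
The term $O(h)$ covers the cost $C^KH^{-1/2}$ of returning from the enlarged set to $I$. We are free to choose which of $s_1,\dots,s_k$ is called $s_1$. It will be shown that, for a choice independent of $i$,
\begin{equation}\label{gap}
G_i\le1-c\delta .
\end{equation}
Eq.(\ref{echo}) then follows, since $(H+1)^{k+1}(N+1)^k=\e^{O(K^3)}$ and $N\delta=K^4$.

For $r\ne0$ one has $\hat g(r)=\omega\hat\chi(r)$ and $\hat w(r)=\kappa\hat\chi(r)$. Parseval's identity gives
\[
\sum_{r\ne0}|\hat\chi(r)|^2=q(1-q),\qquad \hat g(0)^2+\omega^2q(1-q)=1 .
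\]
If $s_0,\dots,s_k$ have no nonzero relation, Eq.(\ref{fourier}) gives $G_i=\hat g(0)^2+O(h)$, which is enough.

Otherwise, every nonzero relation $(m_0,\dots,m_k)$ has $m_0\neq0$, because $\Sigma$ is nonresonant. It has another nonzero entry, because $s_0>R$. If $(m'_j)$ is a second relation, the integers $m_0'm_j-m_0m_j'$ $(j\ge1)$ are bounded by $2H^2$, and so is their combination with the $s_j$. As $2H^2<R/2$, they all vanish. Hence all relations are multiples of a single primitive vector, again written $(m_j)$. Choose the labels so that $m_1\ne0$, and put $y=\sum_jm_js_j$. Eq.(\ref{fourier}) with $\eta=1$ gives $G_i\le\hat g(0)^2+\omega^2\Gamma+O(h)$, where
\[
\Gamma=\sum_{r\in\Z^d\setminus\{0\}}|\hat\chi(m_0r)\,\hat\chi(m_1r)|\ \e^{-2\pi^2|r|^2y^2}\prod_{j\ge2}|\hat w(m_jr)| .
\]
Since $|\hat w|\le1$, the Cauchy--Schwarz inequality gives $\Gamma\le q(1-q)$. It remains to gain $c\delta$. There are three cases.

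(\textbf{i}) Some $m_j$ with $j\ge2$ is nonzero. For $r\ne0$, $|\hat w(r)|\le|\hat\chi(r)|/q$. This ratio is less than 1 and tends to 0 at infinity, so it is at most $1-c$. Thus $\Gamma\le(1-c)q(1-q)$.

(\textbf{ii}) $|m_0|\ne|m_1|$. Let $X$ be the set of nonzero frequencies at which $\hat\chi\ne0$. Equality in $\sum_{r\neq0}|\hat\chi(m_0r)\hat\chi(m_1r)|\le q(1-q)$ would require $X/m_0=X/m_1$. This is impossible, since the shortest vectors of these two sets have different lengths. The sum also tends to 0 as $\max(|m_0|,|m_1|)\to\infty$. Again $\Gamma\le(1-c)q(1-q)$.

(\textbf{iii}) In the remaining case, primitivity forces $|m_0|=|m_1|=1$, so that $|y|=|s_0\pm s_1|\ge\delta$. With $\theta$ uniform and $u$ standard Gaussian,
\[
\Gamma\le\sum_{r\ne0}|\hat\chi(r)|^2\e^{-2\pi^2|r|^2\delta^2}
=q(1-q)-P(\theta\in I,\ \theta+u\delta\notin I).
\]
For each $|u|\le1$, the last probability is $f(u)\delta+O(\delta^2)$ by Section 5.1. Thus $\Gamma\le q(1-q)-c\delta$.

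For $d=1$ these gains are uniform in $\epsilon\le q\le1-\epsilon$. Indeed $\hat\chi(r)=\sin(\pi rq)/\pi r$. In (i), $|\hat\chi(r)|/q\le\sin(\pi q)/\pi q$. In (ii), one of the two Cauchy--Schwarz factors omits $\hat\chi(\pm1)$. This completes the proof of Eqs(\ref{gap}) and (\ref{echo}).

\section{Recurrence times}
\subsection{Discretization of time}
The density of $\theta_i(t)$ is at most $(1+2\sum_{j\ge1}\e^{-2\pi^2j^2t^2})^3$. Choose $t_0$ so that this is at most $1+\epsilon/4$ for $t\ge t_0$. A visit during a given interval of length at most 1 in $[t_0,\infty)$ then has probability at most $\e^{-cN}$. Indeed, all speeds are below $\sqrt N$ except with probability $CN\e^{-N/4}$. A visit then puts $n$ particles within $N^{-1/2}$ of $I$ at some time of a mesh of step $1/N$. Each particle is there with probability at most $q+\epsilon/2$, and Hoeffding's inequality applies.

Let $\G$ be the set of $t\in\delta\Z$ with $t>R$ and $[t-\delta,t+\delta]\subset D$. Then $\delta|\G|=|D|+O(R+N)$. Let $\mathcal H$ be the random set of $t\in\G$ for which $E_t$ occurs. If there is no visit during $D$, then $\mathcal H$ is empty. Conversely, the first visit in a component of $D\cap[R,\infty)$ produces a point of $\mathcal H$, unless it is within $2\delta$ of an end of that component. The times before $R$ and near these ends are covered by $O(R+N)$ unit intervals. Since $R=\e^{o(N)}$,
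\begin{equation}\label{disc}
P(\text{no visit during }D)=P(\mathcal H=\emptyset)+O(\e^{-cN}).
\end{equation}

\subsection{Inclusion and exclusion}
Let $Z_k$ be the number of nonresonant subsets of $\mathcal H$ with $k$ elements, with $Z_0=1$. Let $Z^*$ be the number of pairs $(\Sigma,t)$ in which $\Sigma\subset\mathcal H$ is nonresonant, $|\Sigma|\le K$, $t\in\mathcal H\setminus\Sigma$, and $\Sigma\cup\{t\}$ is resonant. Then
\begin{equation}\label{sieve}
\Big|\mathbf 1_{\mathcal H=\emptyset}-\sum_{k=0}^K(-1)^kZ_k\Big|\le Z_K+Z^* .
\end{equation}
This variant of Bonferroni's inequalities is clear if $\mathcal H$ is empty. If not, let $t^*$ be its first element, and pair each counted set containing $t^*$ with the same set deprived of $t^*$. Paired sets cancel. An unpaired set either has $K$ elements or becomes resonant when $t^*$ is added.

Given a nonresonant $\Sigma$ with at most $K$ elements, each violation of Eq.(\ref{nonres}) by $\Sigma\cup\{t\}$ confines $t$ to an interval of length at most $2R$. The number of grid times which belong to $\Sigma$ or make it resonant is therefore at most
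\[
B=(4H^2+1)^{K+1}(2R/\delta+1)=\e^{O(K^3)} .
\]
Consequently the number of nonresonant $k$-subsets of $\G$ lies between $(|\G|-B)_+^k/k!$ and $|\G|^k/k!$.

Put $s=|D|/\Theta$, and suppose first that $s\le c_0K$ for a small constant $c_0$. For regular $\bar u$, put $\lambda=|\G|\mu$. By Eq.(\ref{mu}),
\begin{equation}\label{lambda}
\lambda=s\,\frac{F}{N\bar f}\,(1+O(\zeta))+O(\e^{-cN}),\qquad \lambda\le3c_0K,\qquad B\mu\le\e^{-cN}.
\end{equation}
Eq.(\ref{indep}) now gives $\av{Z_K\mid\bar u}\le2\lambda^K/K!$ and
\[
\sum_{k=0}^K(-1)^k\av{Z_k\mid\bar u}=\e^{-\lambda}+O\Big(\e^{\lambda-cK}+B\mu\,\e^{\lambda}+\frac{\lambda^K}{K!}\Big).
\]
The constant $c$ in $\e^{\lambda-cK}$ does not depend on $c_0$, and $\lambda^K/K!\le(3\e c_0)^K$. All these errors are thus exponentially small in $K$ if $c_0$ is small enough.

For the last term of Eq.(\ref{sieve}), note that $|\G|b\le s/(\kappa N\bar f\delta)\le1$. Eq.(\ref{echo}) gives
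\[
\av{Z^*}\le\sum_{k=1}^K\frac{|\G|^k}{k!}\,B\,b^k\e^{-cK^4}\le\e^{O(K^3)-cK^4},
\]
which is negligible.

Average Eq.(\ref{sieve}) over the event that $\bar u$ is regular, and use Eqs(\ref{disc}) and (\ref{lambda}). A relative error $O(\zeta)$ in $\lambda$ changes $\e^{-\lambda}$ by $O(\zeta)$, because $\lambda\e^{-\lambda/2}$ is bounded. For the same reason $\bar u_i$, distributed as $\sqrt{1-h^4}\,u_i$, can be replaced by $u_i$. The result is
\begin{equation}\label{master}
P(\text{no visit during }D)=\av{\e^{-sQ}}+O(\zeta),\qquad Q=\frac1{N\bar f}\sum_{i=1}^Nf(u_i).
\end{equation}
The probability and the average both decrease when $D$ grows, and both are $O(\zeta)$ at $s=c_0K$. Eq.(\ref{master}) therefore holds for all $s$.

\subsection{Calculation of recurrence times}
\subsubsection{For the ideal gas}
The variable $Q$ has mean 1 and variance $O(1/N)$. For all $s,Q\ge0$,
\[
0\le\e^{-sQ}-\e^{-s}+s\e^{-s}(Q-1)\le C(Q-1)^2 .
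\]
This follows from Taylor's formula if $Q\ge1/2$, and from the bound 1 otherwise. Hence $\av{\e^{-sQ}}=\e^{-s}+O(1/N)$, which proves Eq.(\ref{A}).

For a slab, $f(u)=|u|$ and $\bar f=\sqrt{2/\pi}$. The Gaussian integral $\av{\e^{-\sqrt2\,z|u|}}=\e^{z^2}\erfc z$ turns Eq.(\ref{master}) into Eq.(\ref{B}). The theorem is proved.

Expanding Eq.(\ref{B}) at fixed $s$ gives the finite-size correction
\begin{equation}\label{corr}
P(W>t_0+s\Theta)=\e^{-s}\Big(1+\frac{\pi-2}{4N}\,s^2+O(N^{-2})\Big),
\end{equation}
so the error in Eq.(\ref{A}) cannot be made smaller than order $1/N$. For the classical question of all the particles in one half of the box,
\begin{equation}\label{half}
\Theta=2^{N-1}\,\frac LN\sqrt{\frac{2\pi m}{k_BT}} .
\end{equation}
Here $\Theta$ is the scale of the limit law, and the median of $W$ is asymptotic to $\Theta\ln2$. It need not be the mean of $W$. If $n=N$ and one particle starts outside the slab, $W$ is at least a constant divided by the normal speed of that particle, and the mean is infinite.

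\subsubsection{For a dense gas of colliding rods}
Consider $N$ rods of length $\sigma$ and mass $m$ in $[0,L]$, colliding elastically with each other and with the walls. They start from any nonoverlapping positions, with independent Maxwellian velocities. Let $y_1<\dots<y_N$ be their centers and $x$ the number of centers in $[0,\ell]$.

The classical change of variables $y_i'=y_i-(i-\frac12)\sigma$ \cite{Tonks,LPS} maps the rods to points in a segment of length $L-N\sigma$. These points exchange velocities when they meet, so that, up to their labels, they fly freely. Moreover,
\[
x\ge n\iff y_n\le\ell\iff y'_n\le\ell-(n-\tfrac12)\sigma .
\]
A visit for the rods is thus exactly a visit for an ideal gas, in a slab of relative width
\begin{equation}\label{qn}
q_n=\frac{\ell-(n-\frac12)\sigma}{L-N\sigma}.
\end{equation}
The constants in Eq.(\ref{B}) are uniform in the width, which gives the following result.

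\medskip
\noindent\textbf{Corollary.} \textit{If $\epsilon\le q_n\le n/N-\epsilon$, then Eqs(\ref{A}), (\ref{B}) and (\ref{corr}) hold for hard rods, uniformly in their density and initial positions, with}
\begin{equation}\label{rods}
\Theta=\frac{\sqrt{2\pi mk_BT}}{(p_{\rm in}-p_{\rm out})\binom Nnq_n^n(1-q_n)^{N-n}},
\end{equation}
\[
p_{\rm in}=\frac{nk_BT}{\ell-(n-\frac12)\sigma},\qquad
p_{\rm out}=\frac{(N-n)k_BT}{L-\ell-(N-n+\frac12)\sigma}.
\]
These are the Tonks pressures of the two compartments. The parameter $q_n$ of the binomial factor decreases as $n$ increases. Eq.(\ref{rods}) thus contains a self-regulating Bernoulli law of the kind sought in \cite{Michel}. Its origin is congestion, and the regulation disappears as $\sigma\to0$.

\subsubsection{Orders of magnitude}
Table 1 evaluates Eq.(\ref{Theta}) for the two examples of \cite{Michel}. The subvolumes are slabs, and the gas consists of 100 points with the mass of dinitrogen, at 300 K in a cube of side 16 nm (one atmosphere). The constants of the theorem have not been made explicit, so these figures are values of the asymptotic formula and are not certified at $N=100$. For the same gas, Eq.(\ref{half}) gives $8.5\times10^{17}$ s, about twice the age of the universe.

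\begin{table}[!h]
\caption{Recurrence times for at least 90 particles out of 100 in a subvolume. The time step $\tau$ of Eq.(\ref{Theta}) is 1.7 ps in the first example and 0.84 ps in the second.}
\begin{center}
\begin{tabular}{lll}
\hline\noalign{\smallskip}
Subvolume & Model & Recurrence time\\
\noalign{\smallskip}\hline\noalign{\smallskip}
3/4 of the box & Binomial law, step $h_P/4k_BT$ \cite{Michel} & 0.5 ns\\
 & Feedback law, step $h_P/4k_BT$ \cite{Michel} & 2 h 45 min\\
 & Eq.(\ref{Theta}) & 18 ns\\
\noalign{\smallskip}
1/2 of the box & Binomial law, step $h_P/4k_BT$ \cite{Michel} & 1 h 47 min\\
 & Feedback law, step $h_P/4k_BT$ \cite{Michel} & $10^{47}$ universe ages\\
 & Eq.(\ref{Theta}) & 17 h\\
\noalign{\smallskip}\hline
\end{tabular}
\end{center}
\end{table}

\section{Discussion}
Three conclusions follow for the gases studied here. (\textbf{i}) Recurrence is memoryless without chaos. The number of particles takes over the role usually given to mixing, because a resonance between visits costs a factor $\e^{-cK^4}$ while only $\e^{O(K^3)}$ resonances are available. This does not conflict with \cite{DMS}, where the number of degrees of freedom is fixed. (\textbf{ii}) The initial arrangement is forgotten. A gas released from the subvolume waits, asymptotically, as long for its return as a gas which started in equilibrium. (\textbf{iii}) The time step linking probabilities to times is classical. It is the time in which the restoring force $S\Delta p$ delivers the thermal momentum $\sqrt{2\pi mk_BT}$, and it depends on the shape of the subvolume only through the area $S$.

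It matters that the pressure \textit{difference} appears. Counting all the passages from $n-1$ to $n$, as mean recurrence formulas do, gives Eq.(\ref{Theta}) with the inner pressure $p_{\rm in}$ in place of $\Delta p$. That count underestimates the scale of the first recurrence by the factor $p_{\rm in}/\Delta p$, since one fluctuation crosses the threshold several times. The factor is large for weak fluctuations, and equals 1 only when the rest of the box is emptied.

The proof relies on free flight, directly or after the change of variables for rods. It does not cover hard spheres in two or three dimensions, whose recurrence law remains an open problem. For the ideal gas and for hard rods, the exchange between Zermelo and Boltzmann now has a quantitative outcome: the return does occur, at an exponentially distributed time whose scale is given by Eqs(\ref{Theta}) and (\ref{rods}).

\end{document}
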